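\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{con}[theo]{Condition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\toD}{\stackrel{\mathcal D}{\longrightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of rate optimality and efficiency\\
for estimating functions of ergodic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{S24} found conditions under which an approximate martingale
estimating function gives rate optimal and efficient estimators for an
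ergodic diffusion observed at high frequency. A short proof of his
theorems is given here. Taylor's formula shows that any such estimating
function is, up to a negligible remainder, a cubic polynomial in the
rescaled increment of the process. All the limits in probability that
are needed then follow from one law of large numbers for powers of the
increment. This replaces the tightness estimates for iterated stochastic
integrals and the expansions of higher conditional moments of the
estimating function. The proof needs fewer derivatives than the original
one. It also shows that one of the two conditions for rate optimality
can be dropped: Jacobsen's condition is sufficient by itself.
\end{abstract}

\section{Introduction}

The likelihood of a discretely observed diffusion is seldom explicit, and
many substitutes for the score function are in use. Examples are the
Gaussian pseudo-scores of \citet{FZ89} and \citet{K97} and the martingale
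estimating functions of \citet{BS95} and \citet{KS99}. \citet{S24} showed
that, at high sampling frequencies, the quality of all these methods can
be read off from two derivatives of the estimating function. The purpose
of this paper is to prove this in a simpler way.

The model is the scalar stochastic differential equation
\begin{equation}\label{sde}
dX_t=b(X_t;\alpha)\,dt+\sigma(X_t;\beta)\,dW_t,\qquad
\theta=(\alpha,\beta)\in\Theta\subseteq\R^2,
\end{equation}
and we write $v=\sigma^2$. The data are the values of $X$ at the times
$t_i=i\Delta_n$, $i=0,\dots,n$, where $\Delta_n\to0$ and
$n\Delta_n\to\infty$. The parameter is estimated by a zero of
\begin{equation}\label{estfct}
G_n(\theta)=\sum_{i=1}^n g(\Delta_n,X_{t_i},X_{t_{i-1}};\theta).
\end{equation}
Here $g(t,y,x;\theta)$ has two coordinates, $g_1$ and $g_2$, and under
$\theta$ each term has a conditional mean of order $\Delta_n^\kappa$ for
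some $\kappa\ge2$. The two derivatives that matter are the vectors
\[
p(x;\theta)=\partial_y g(0,x,x;\theta),\qquad
q(x;\theta)=\partial_y^2 g(0,x,x;\theta).
\]
The following conditions on them come from the theory of small
$\Delta$-optimality of \citet{J01,J02}. The first is known as Jacobsen's
condition.

\begin{con}\label{jac}
$p_2(x;\theta)=0$ for all $x$ and $\theta$.
\end{con}

\begin{con}\label{eff}
$p_1=\partial_\alpha b/v$ and $q_2=\partial_\beta v/v^2$ for all $x$ and
$\theta$.
\end{con}

The main result of \citet[Theorems 3.2 and 4.1]{S24} is as follows. Under
Condition \ref{jac} and the further assumption
\begin{equation}\label{extra}
\partial_\alpha q_2(x;\theta)=0,
\end{equation}
$\alpha$ and $\beta$ are estimated at the optimal rates
$1/\sqrt{n\Delta_n}$ and $1/\sqrt n$. If Condition \ref{eff} holds too,
the estimator is efficient.

The original proof treats sums of $g$, $\partial_\theta g$, $g_jg_k$ and
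$\partial_\alpha g_2$ one by one, under three different normalizations.
For each sum, two conditional moments are expanded by means of the
generator, and lemmas from \citet{GJ93} and \citet{K97} give pointwise
convergence. Uniformity in $\theta$ is then obtained from Kolmogorov's
tightness criterion, which is checked by estimating single, double and
triple stochastic integrals. This is the content of Lemmas 5.4--5.6 of
that paper. Generator expansions also underlie the extensions to a bounded
time interval and to processes with jumps in \citet{JS17,JS19}.

We expand the function $g$ itself, once. With $h=\sqrt{\Delta_n}$ and
$u=(y-x)/h$,
\begin{equation}\label{idea}
g=h\,pu+h^2\bigl\{\tfrac12q\,(u^2-v)-pb\bigr\}
 +h^3\,\{\text{odd cubic in }u\}+O(h^4).
\end{equation}
This formula may be multiplied by itself and differentiated with respect
to $\theta$, and its remainder is uniformly small in $\theta$ from the
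outset. So each of the sums above is, up to a negligible error, an average
of a polynomial in $u$, and $u$ is nearly Gaussian. The formula also
explains the theorem. Jacobsen's condition removes the term of order $h$
from $g_2$, and with it the drift from the term of order $h^2$. The
terms of orders $h^2$ and $h^3$ that remain are nearly centred when
$\beta=\beta_0$, whatever the value of $\alpha$. We exploit this by
linearizing the estimating equation first in $\alpha$ and then in $\beta$,
which makes \eqref{extra} unnecessary.

The tools are not new. Expansions in $\sqrt\Delta$ for a fixed rescaled
increment are well known for transition densities, see \citet{A02}, and
\citet{N26} uses one to treat an approximate likelihood as a perturbation
of the Euler contrast. Laws of large numbers for powers of increments
appear in \citet{FZ89} and \citet{K97}, and the comparison with Gaussian
increments is a basic method in \citet{JP12}. The combination of
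Burkholder's and Sobolev's inequalities is taken from quasi-likelihood
analysis, see \citet{Y11} and \citet{M13}. \citet{Y11} also handles
parameters with different rates one after the other. The fixed point
argument for the existence of a zero is the usual one, as in \citet{JS18}.
What is added here is the reduction of the general theory to \eqref{idea},
and the removal of \eqref{extra}.

Section \ref{model} contains the assumptions and the exact form of
\eqref{idea}. The theorems on rates are stated in Section \ref{rate} and
the theorem on efficiency in Section \ref{efficient}. They are proved in
Section \ref{proofs}, where no result of \citet{S24} is used. His Theorem
4.4, which verifies Conditions \ref{jac} and \ref{eff} for Godambe--Heyde
optimal weights, is a separate calculation and is not revisited.

\section{Model, conditions and notation}\label{model}

The process lives on an interval $(\ell,r)$, possibly unbounded, on which
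$v>0$. As in \citet{S24}, $\Theta$ is convex and contains the true value
$\theta_0=(\alpha_0,\beta_0)$ in its interior. We take $\Delta_n\le1$.
The symbols $P$ and $E$ refer to $\theta_0$, while $E_{\theta,x}$ is the
expectation for the solution of \eqref{sde} started at $x$. The functions
$b,\sigma,v$ at $\theta_0$ are denoted by $b_0,\sigma_0,v_0$.

A function of $(t,y,x;\theta)$ has \emph{polynomial growth} if, for every
compact $K\subseteq\Theta$, there is a $C$ such that its modulus is at most
$C(1+|x|+|y|)^C$ for all $t\in[0,1]$ and $\theta\in K$. The same term is
used with $(h,u)$ in place of $(t,y)$, and for functions of fewer
variables. The letter $R$ stands for a function of polynomial growth and
$C$ for a constant. Both may change from one occurrence to the next.

\begin{defi}
$\C$ is the class of functions $f(x;\theta)$ such that $f$ and
$\partial_\theta f$ are continuous and have polynomial growth.
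\end{defi}

This class is closed under sums and products. Its members need not be
differentiable in $x$.

\begin{con}\label{conX}
For every $\theta\in\Theta$:
\begin{itemize}
\item[(1)] The scale density
$s(x)=\exp(-2\int^x b(y;\alpha)/v(y;\beta)\,dy)$ is non-integrable at both
$\ell$ and $r$, and $1/(sv)$ is proportional to a probability density
$\mu_\theta$ with moments of all orders.
\item[(2)] $\sup_tE_\theta|X_t|^k<\infty$ for all $k\ge1$.
\item[(3)] $b$ and $\sigma$ are Lipschitz in $x$.
\end{itemize}
Moreover, $b$ and $\sigma$ belong to $\C$ and have two continuous
$x$-derivatives of polynomial growth.
\end{con}

We abbreviate $\mu(f)=\int_\ell^r f(x;\theta)\mu_{\theta_0}(x)\,dx$.

\begin{con}\label{cong}\mbox{}
\begin{itemize}
\item[(1)] There are $\kappa\ge2$ and constants $C_\theta$ such that, for
all $n$, $x$ and $\theta$,
\begin{equation}\label{mart}
|E_{\theta,x}\,g(\Delta_n,X_{\Delta_n},x;\theta)|
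\le C_\theta\,\Delta_n^\kappa\,(1+|x|)^{C_\theta}.
\end{equation}
\item[(2)] The derivatives
$\partial_t^i\partial_y^j\partial_\alpha^k\partial_\beta^l g$ with
$2i+j\le4$ and $k+l\le2$ are continuous and have polynomial growth.
\end{itemize}
\end{con}

If the expectation in \eqref{mart} is zero, $G_n$ is a \emph{martingale
estimating function}.

These assumptions follow from Conditions 2.2 and 2.3 of \citet{S24}, which
require four $x$-derivatives of $b$ and $\sigma$ and, in (2), all $i\le2$
and $j\le6$. Growth bounds are understood to be uniform in $t\in[0,1]$,
which is how they are used there, for instance in the proof of Lemma 5.4.
The bound \eqref{mart} is stated there conditionally on $X_{t_{i-1}}$.
This is equivalent, because the law of $X_t$ has full support for $t>0$
and both sides of \eqref{mart} are continuous in $x$.

The next lemma makes \eqref{idea} precise.

\begin{lem}\label{form}
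Assume Conditions \ref{conX} and \ref{cong}. For $0<h\le1$ and
$x,\,x+hu\in(\ell,r)$,
\begin{equation}\label{expansion}
g(h^2,x+hu,x;\theta)=h\,pu+h^2\bigl(\tfrac12qu^2+a\bigr)
+h^3\bigl(cu+du^3\bigr)+h^4\rho,
\qquad a=-pb-\tfrac12qv.
\end{equation}
Here $p,q,a,c,d$ are functions of $(x;\theta)$ which belong to $\C$
together with their first $\theta$-derivatives, and both
$\rho(h,u,x;\theta)$ and $\partial_\theta\rho$ have polynomial growth. In
particular, under Condition \ref{jac},
\begin{equation}\label{expansion2}
g_2(h^2,x+hu,x;\theta)=\tfrac12h^2q_2\,(u^2-v)
+h^3\bigl(c_2u+d_2u^3\bigr)+h^4\rho_2 .
\end{equation}
\end{lem}

The absence of a constant term and the formula for $a$ are the two
identities in Lemma 2.4 of \citet{S24}. They are derived anew below.

\subsection{Example}

For a weight $w(x;\theta)$, the functions $w\,[y-x-bt]$ and
$w\,[(y-x-bt)^2-vt]$, of which the Euler pseudo-score is built, have the
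expansions
\[
h\,wu-h^2wb\qquad\text{and}\qquad h^2w\,(u^2-v)-2h^3wbu+h^4wb^2 .
\]
Thus Lemma \ref{form} says that every $g$ agrees, up to and including the
order $h^2$, with a sum of two such functions, with weights $p$ and
$\frac12q$.

\section{Optimal rate}\label{rate}

By a $G_n$-estimator we mean a measurable function $\hat\theta_n$ of the
data with $P(G_n(\hat\theta_n)=0)\to1$. It is \emph{unique in $K$} if the
probability that $G_n$ has a different zero in $K$ tends to $0$. Let
$g_{ni}(\theta)$ be the $i$th term of \eqref{estfct}, and define
\begin{gather*}
\gamma(\theta)=\mu\bigl((b_0-b)\,p+\tfrac12(v_0-v)\,q\bigr),\qquad
V(\theta)=\mu\bigl(v_0\,pp^T\bigr),\\[1mm]
S=\begin{pmatrix}
\mu(p_1\partial_\alpha b)&\tfrac12\mu(q_1\partial_\beta v)\\[1mm]
\mu(p_2\partial_\alpha b)&\tfrac12\mu(q_2\partial_\beta v)
\end{pmatrix}\quad\text{at }\theta=\theta_0 .
\end{gather*}
We start with the result for a general $g$, which is Theorem 3.1 of
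\citet{S24}.

\begin{theo}\label{th1}
Assume Conditions \ref{conX} and \ref{cong}, that $\gamma(\theta)\ne0$ for
$\theta\ne\theta_0$, and that $S$ is invertible. Then there is a consistent
$G_n$-estimator $\hat\theta_n=(\hat\alpha_n,\hat\beta_n)$, it is unique in
every compact $K\subseteq\Theta$, and
\begin{equation}\label{var1}
\frac{\partial_{\theta^T}G_n(\hat\theta_n)}{n\Delta_n}\toP-S,\qquad
\frac1{n\Delta_n}\sum_{i=1}^n
g_{ni}(\hat\theta_n)g_{ni}(\hat\theta_n)^T\toP V(\theta_0).
\end{equation}
If $n\Delta_n^{2\kappa-1}\to0$, or if $G_n$ is a martingale estimating
function, then
\begin{equation}\label{clt1}
\sqrt{n\Delta_n}\,(\hat\theta_n-\theta_0)\toD
N_2\bigl(0,\,S^{-1}V(\theta_0)(S^T)^{-1}\bigr).
\end{equation}
\end{theo}

The main theorem is Theorem 3.2 of \citet{S24} with the hypothesis
\eqref{extra} deleted. Put
\begin{gather*}
W_1(\theta)=\mu\bigl(v_0\,p_1^2\bigr),\qquad
W_2(\theta)=\tfrac12\mu\bigl([v_0^2+\tfrac12(v_0-v)^2]\,q_2^2\bigr),\\
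D_n=\diag\Bigl(\frac1{\sqrt{n\Delta_n}},\,\frac1{\Delta_n\sqrt n}\Bigr).
\end{gather*}

\begin{theo}\label{th2}
Assume Conditions \ref{jac}, \ref{conX} and \ref{cong}, that
$S_{11}S_{22}\ne0$, and that
\begin{equation}\label{ident}
\mu\bigl((b_0-b)\,p_1\bigr)\ne0\ \text{ if }\alpha\ne\alpha_0,\qquad
\mu\bigl((v_0-v)\,q_2\bigr)\ne0\ \text{ if }\beta\ne\beta_0 .
\end{equation}
Then the conclusions of Theorem \ref{th1} hold, and
\begin{equation}\label{var2}
D_n\sum_{i=1}^n g_{ni}(\hat\theta_n)g_{ni}(\hat\theta_n)^TD_n
\toP\diag\bigl(W_1(\theta_0),W_2(\theta_0)\bigr).
\end{equation}
If $n\Delta_n^{2\kappa-2}\to0$, or if $G_n$ is a martingale estimating
function, then
\begin{equation}\label{clt2}
\begin{pmatrix}\sqrt{n\Delta_n}\,(\hat\alpha_n-\alpha_0)\\[1mm]
\sqrt n\,(\hat\beta_n-\beta_0)\end{pmatrix}
\toD N_2\Bigl(0,\ \diag\bigl(W_1(\theta_0)/S_{11}^2,\;
W_2(\theta_0)/S_{22}^2\bigr)\Bigr).
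\end{equation}
\end{theo}

The asymptotic variances are estimated consistently by means of
\eqref{var1} and \eqref{var2}.

\begin{ex}
Take the stationary process $dX_t=-\alpha X_t\,dt+\sqrt\beta\,dW_t$ with
$\alpha,\beta>0$, and
\[
g_1=-x\,(y-x+\alpha xt),\qquad g_2=(1+\alpha x^2)\,[(y-x)^2-\beta t].
\]
The assumptions of Theorem \ref{th2} hold with $\kappa=2$, whereas
\eqref{extra} fails because $\partial_\alpha q_2=2x^2$. Since
$\mu_{\theta_0}$ is the $N(0,\beta_0/(2\alpha_0))$ density, we find for
$n\Delta_n^2\to0$ that $\sqrt n(\hat\beta_n-\beta_0)$ is asymptotically
normal with variance $2\beta_0^2(4+4\beta_0+3\beta_0^2)/(2+\beta_0)^2$.
\end{ex}

\section{Efficient estimating functions}\label{efficient}

\citet{G02} proved, under regularity conditions, that the model is locally
asymptotically normal with the rates in \eqref{clt2} and with Fisher
information $\diag(\mathcal I_1,\mathcal I_2)$, where
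\[
\mathcal I_1=\mu\bigl((\partial_\alpha b)^2/v\bigr),\qquad
\mathcal I_2=\tfrac12\mu\bigl((\partial_\beta v/v)^2\bigr)
\qquad\text{at }\theta=\theta_0 .
\]
Accordingly, an estimator is called efficient if the covariance matrix in
\eqref{clt2} is the inverse of this matrix. Gobet's theorem motivates the
definition and plays no part in the proofs. The next result is Theorem 4.1
of \citet{S24}.

\begin{theo}\label{th3}
If Condition \ref{eff} is added to the assumptions of Theorem \ref{th2},
the covariance matrix in \eqref{clt2} is
$\diag(1/\mathcal I_1,1/\mathcal I_2)$. Moreover,
\[
\frac1{n\Delta_n}\sum_{i=1}^n
g_1(\Delta_n,X_{t_i},X_{t_{i-1}};\hat\theta_n)^2\toP\mathcal I_1,\qquad
\frac1{n\Delta_n^2}\sum_{i=1}^n
g_2(\Delta_n,X_{t_i},X_{t_{i-1}};\hat\theta_n)^2\toP\mathcal I_2 .
\]
\end{theo}

In \citet{S24} the last limit is printed without the factor $\frac12$ in
$\mathcal I_2$. That is a misprint, as the formula for $W_2$ in the same
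paper shows.

\section{Proofs and lemmas}\label{proofs}

Besides It\^o's formula and the Burkholder--Davis--Gundy inequality, in
continuous and in discrete time, we use three textbook facts.
\begin{itemize}
\item[(A)] For Lipschitz coefficients, $k\ge1$ and $t\le1$, we have
$E_{\theta,x}|X_t-x|^k\le C_{\theta,k}\,t^{k/2}(1+|x|)^k$
\citep[Problem 5.3.15]{KaS91}.
\item[(B)] Under Condition \ref{conX} (1),
$T^{-1}\int_0^T\varphi(X_t)\,dt\to\mu(\varphi)$ almost surely as
$T\to\infty$, for bounded measurable $\varphi$
\citep[Theorem 1.16]{Ku04}.
\item[(C)] If a martingale difference array satisfies
$E\max_im_{ni}^2\to0$ and $\sum_im_{ni}^2\toP s^2$ for a constant
$s^2\ge0$, then $\sum_im_{ni}\toD N(0,s^2)$. See \citet{Mc74} and
\citet[Theorem 3.2 and the remarks after it]{HH80}.
\end{itemize}
Conditions \ref{conX} and \ref{cong} are in force throughout, and $Z$ is a
standard normal variable.

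\begin{lem}\label{moments}
Fix $\theta$ and an integer $k\ge1$, and let $U=(X_{h^2}-x)/h$ for
$0<h\le1$. Then, with $b,\sigma,v$ evaluated at $x$ and $R=R(h,x)$,
\[
E_{\theta,x}U^k=\sigma^kEZ^k+hR,\qquad
E_{\theta,x}U=hb+h^2R,\qquad
E_{\theta,x}U^2=v+h^2R .
\]
\end{lem}

\begin{proof}
Take $Z=W_{h^2}/h$. For $k\ge2$, the Minkowski and
Burkholder--Davis--Gundy inequalities and (A) give
\begin{align*}
\|U-\sigma(x)Z\|_k&\le\frac1h\int_0^{h^2}\|b(X_t)\|_k\,dt
+\frac Ch\Bigl(\int_0^{h^2}\|\sigma(X_t)-\sigma(x)\|_k^2\,dt\Bigr)^{1/2}\\
&\le Ch\,(1+|x|).
\end{align*}
The first formula follows by H\"older's inequality. For the other two, let
$L=b\,\partial_y+\frac12v\,\partial_y^2$ and $\varphi(y)=(y-x)^k$ with
$k=1,2$. Two applications of It\^o's formula give
\[
h^kE_{\theta,x}U^k=h^2L\varphi(x)
+\int_0^{h^2}(h^2-t)\,E_{\theta,x}L^2\varphi(X_t)\,dt
=h^2L\varphi(x)+h^4R,
\]
and $L\varphi(x)$ equals $b$ for $k=1$ and $v$ for $k=2$.
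\end{proof}

\begin{proof}[Proof of Lemma \ref{form}]
Let $f$ be $g$, $\partial_\alpha g$ or $\partial_\beta g$. Taylor's
formula, first in $t$ and then in $y$, gives
\[
f(h^2,x+hu,x;\theta)=\sum_{j=0}^3\frac{(hu)^j}{j!}\,\partial_y^jf
+h^2\bigl(\partial_tf+hu\,\partial_t\partial_yf\bigr)+h^4R ,
\]
with all derivatives taken at $(0,x,x;\theta)$. The remainder is controlled
by $\partial_t^2f$, $\partial_y^4f$ and $\partial_t\partial_y^2f$. The
Taylor polynomial of $\partial_\theta g$ is the $\theta$-derivative of that
of $g$, so the same is true of the remainders. This proves
\eqref{expansion} with the stated regularity, except that there is a
constant term $g(0,x,x;\theta)$ and that $a$ stands for
$\partial_tg(0,x,x;\theta)$.

Now fix $x$ and $\theta$, insert $h=\sqrt{\Delta_n}$ and $u=U$, and apply
$E_{\theta,x}$. By \eqref{mart} and Lemma \ref{moments},
\[
g(0,x,x;\theta)+h^2\bigl(pb+\tfrac12qv+a\bigr)=O(h^3).
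\]
Letting $n\to\infty$, we see that the constant term and the bracket both
vanish.
\end{proof}

From now on $h=\sqrt{\Delta_n}$. We put $\xi_i=X_{t_{i-1}}$ and
$U_i=(X_{t_i}-X_{t_{i-1}})/h$, and for a function $F(h,u,x;\theta)$ we write
\[
A_n[F]=\frac1n\sum_{i=1}^nF(h,U_i,\xi_i;\theta).
\]
We fix a compact convex set $K\subseteq\Theta$ with $\theta_0$ in its
interior. Every compact subset of $\Theta$ lies in such a set. The arrow
$\rightrightarrows$ means convergence in probability, uniformly for
$\theta\in K$. By Lemma \ref{moments}, the Markov property and Condition
\ref{conX} (2),
\begin{equation}\label{bounded}
\sup_{n,i}E\bigl(|\xi_i|^k+|U_i|^k\bigr)<\infty\ \text{ for all }k,
\qquad\text{and hence}\qquad hA_n[R]\rightrightarrows0 .
\end{equation}

\begin{lem}\label{lln}
For $f\in\C$ and $k=0,1,2,\dots$,
\begin{align}
A_n[fu^k]&\rightrightarrows\mu(f\sigma_0^k)\,EZ^k,\label{lln0}\\
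h^{-1}A_n[fu]&\rightrightarrows\mu(fb_0),\label{lln1}\\
h^{-1}A_n[f\,(u^2-v_0)]&\rightrightarrows0.\label{lln2}
\end{align}
\end{lem}

\begin{proof}
We first prove \eqref{lln0} for $k=0$. If $\varphi(x)$ is bounded and
uniformly continuous, then
$\sup_{|t-s|\le\Delta_n}E|\varphi(X_t)-\varphi(X_s)|\to0$ by (A) and
Condition \ref{conX} (2), so (B) gives $A_n[\varphi]\toP\mu(\varphi)$. For
fixed $\theta$ this applies to $f\chi$ and to $1-\chi$, where
$0\le\chi\le1$ is continuous with compact support in $(\ell,r)$. Moreover
\[
A_n[f(1-\chi)]^2\le A_n[f^2]\,A_n[1-\chi],
\]
and likewise for $\mu$. Since $A_n[f^2]=O_P(1)$ and $\mu(1-\chi)$ can be
made arbitrarily small, $A_n[f]\toP\mu(f)$. As a function of $\theta\in K$,
the difference $A_n[f]-\mu(f)$ has a Lipschitz constant that is $O_P(1)$ by
\eqref{bounded}. So convergence on finite nets gives
$A_n[f]\rightrightarrows\mu(f)$.

For $k\ge1$ let
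\[
M_n(\theta)=\frac1n\sum_{i=1}^nf(\xi_i;\theta)
\bigl\{U_i^k-E(U_i^k\mid\xi_i)\bigr\}.
\]
Both $M_n$ and $\partial_\theta M_n$ are averages of martingale differences
with bounded fourth moments. Burkholder's inequality therefore gives
$E|M_n|^4+E|\partial_\theta M_n|^4\le Cn^{-2}$ on $K$. We combine this with
Sobolev's inequality
\[
\sup_K|M_n|\le C\bigl(\|M_n\|_{L^4(K)}
+\|\partial_\theta M_n\|_{L^4(K)}\bigr).
\]
To verify the latter, take $L^4(K,d\eta)$ norms in
\[
|M_n(\theta)|\le|M_n(\eta)|
+\diam(K)\int_0^1|\partial_\theta M_n(\theta+s(\eta-\theta))|\,ds,
\]
and note that, by a change of variables, the integrand has norm at most
$s^{-1/2}\|\partial_\theta M_n\|_{L^4(K)}$. It follows that
$E\sup_K|M_n|^4\le Cn^{-2}$. Since $nh^2\to\infty$, we get
$h^{-1}M_n\rightrightarrows0$.

Hence in \eqref{lln0}--\eqref{lln2} each power of $U_i$ may be replaced by
its conditional mean. The three formulas of Lemma \ref{moments} then turn
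the left-hand sides into $A_n[f\sigma_0^k]\,EZ^k$, $A_n[fb_0]$ and $0$,
each up to a term $hA_n[R]$. The case $k=0$ completes the proof.
\end{proof}

The last lemma covers the normalizations of both theorems.

\begin{lem}\label{clt}
Let either $\nu=1$ and $Q=V$, or $\nu=2$ and $Q=\diag(W_1,W_2)$. In the
second case assume Condition \ref{jac}. Put
$H_n=n^{-1/2}\diag(h^{-1},h^{-\nu})$. Then $Q$ is continuous and
\begin{equation}\label{squares}
H_n\sum_{i=1}^ng_{ni}(\theta)g_{ni}(\theta)^TH_n\rightrightarrows Q(\theta).
\end{equation}
If $n\Delta_n^{2\kappa-\nu}\to0$, or if $G_n$ is a martingale estimating
function, then $H_nG_n(\theta_0)\toD N_2(0,Q(\theta_0))$.
\end{lem}

\begin{proof}
Continuity follows by dominated convergence. By Lemma \ref{form},
$\sqrt n\,H_ng=\psi+hR$, where
\[
\psi=pu\quad(\nu=1),\qquad
\psi=\bigl(p_1u,\ \tfrac12q_2(u^2-v)\bigr)^T\quad(\nu=2).
\]
So the left-hand side of \eqref{squares} is $A_n[\psi\psi^T]+hA_n[R]$. By
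\eqref{lln0}, its limit is found by putting $u=\sigma_0Z$ in $\psi\psi^T$
and integrating over $Z$ and $\mu$. The result is $Q(\theta)$, because odd
moments of $Z$ vanish and $E(v_0Z^2-v)^2=2v_0^2+(v_0-v)^2$.

Fix $\lambda\in\R^2$, and let $z_i=\lambda^TH_ng_{ni}(\theta_0)$,
$e_i=E(z_i\mid\xi_i)$ and $m_i=z_i-e_i$. In the martingale case $e_i=0$.
Otherwise \eqref{mart} gives
$E\sum|e_i|\le C(n\Delta_n^{2\kappa-\nu})^{1/2}\to0$. Both
$|\sum z_i-\sum m_i|$ and $|(\sum z_i^2)^{1/2}-(\sum m_i^2)^{1/2}|$ are at
most $\sum|e_i|$. In particular
$\sum m_i^2\toP\lambda^TQ(\theta_0)\lambda$ by \eqref{squares}. Finally
$Ez_i^4\le Cn^{-2}$ by \eqref{bounded}, so $E\max_im_i^4\le C/n$. Now apply
(C) and the Cram\'er--Wold device.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\Gamma_n=G_n/(n\Delta_n)$. By Lemmas \ref{form} and \ref{lln},
\[
\Gamma_n=h^{-1}A_n[pu]+A_n\bigl[\tfrac12qu^2+a\bigr]+hA_n[R]
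\ \rightrightarrows\ \mu\bigl(pb_0+\tfrac12qv_0+a\bigr)=\gamma .
\]
The same line with $p,q,a$ replaced by their $\theta$-derivatives shows that
$\partial_{\theta^T}\Gamma_n\rightrightarrows\partial_{\theta^T}\gamma$.
Here $\gamma$ is continuously differentiable by dominated convergence, and
its definition gives $\gamma(\theta_0)=0$ and
$\partial_{\theta^T}\gamma(\theta_0)=-S$.

Choose a closed disc $B\subseteq K$ with centre $\theta_0$ and radius
$\varepsilon$ on which $\|I+S^{-1}\partial_{\theta^T}\gamma\|\le\frac14$.
With probability tending to one, the map
$\theta\mapsto\theta+S^{-1}\Gamma_n(\theta)$ is $\frac12$-Lipschitz on $B$
and moves $\theta_0$ by at most $\varepsilon/2$. It is then a contraction
of $B$ into itself, so $\Gamma_n$ has exactly one zero $\hat\theta_n$ in
$B$. This zero is measurable, being the limit of the iterates, and
\[
|\hat\theta_n-\theta_0|\le2\,|S^{-1}\Gamma_n(\theta_0)|\toP0 .
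\]
Off this event, give $\hat\theta_n$ any fixed value. On $K\setminus B$ the
function $|\gamma|$ is bounded away from zero, so with probability tending
to one $\Gamma_n$ has no zero there. The same $B$ serves for every larger
$K$. This proves existence, consistency and uniqueness. The limits
\eqref{var1} follow from consistency, the uniform convergence of
$\partial_{\theta^T}\Gamma_n$ and \eqref{squares} with $\nu=1$.

Next go from $\theta_0$ to $\hat\theta_n$ along the two segments that meet
at $(\hat\alpha_n,\beta_0)$. They lie in $B$. When
$\Gamma_n(\hat\theta_n)=0$ we obtain
\begin{equation}\label{linear}
S^n(\hat\theta_n-\theta_0)=\Gamma_n(\theta_0),
\end{equation}
where the matrix $S^n$ has the columns
\[
-\int_0^1\partial_\alpha\Gamma_n
\bigl(\alpha_0+s(\hat\alpha_n-\alpha_0),\beta_0\bigr)\,ds,\qquad
-\int_0^1\partial_\beta\Gamma_n
\bigl(\hat\alpha_n,\beta_0+s(\hat\beta_n-\beta_0)\bigr)\,ds .
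\]
Since $S^n\toP S$, Lemma \ref{clt} with $\nu=1$ gives \eqref{clt1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
As $p_2=0$, we have $S_{21}=0$, so $S$ is invertible. By \eqref{ident},
$\gamma_2(\theta)\ne0$ if $\beta\ne\beta_0$, and $\gamma_1(\theta)\ne0$ if
$\beta=\beta_0$ and $\alpha\ne\alpha_0$. Thus Theorem \ref{th1} applies.
For $\nu=2$ we have $H_n=D_n$, so \eqref{var2} follows from
\eqref{squares}.

Multiplying the two rows of \eqref{linear} by $h\sqrt n$ and $\sqrt n$
gives
\[
\begin{pmatrix}S^n_{11}&hS^n_{12}\\[1mm]
h^{-1}S^n_{21}&S^n_{22}\end{pmatrix}
\begin{pmatrix}\sqrt{n\Delta_n}\,(\hat\alpha_n-\alpha_0)\\[1mm]
\sqrt n\,(\hat\beta_n-\beta_0)\end{pmatrix}=D_nG_n(\theta_0).
\]
In view of Lemma \ref{clt}, \eqref{clt2} will follow once we know that
$h^{-1}S^n_{21}\toP0$. This entry involves only points of $B$ with
$\beta=\beta_0$. At such points, differentiating \eqref{expansion2} with
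respect to $\alpha$ gives
\[
h^{-1}\partial_\alpha\Gamma_{n,2}
=\tfrac12h^{-1}A_n\bigl[(\partial_\alpha q_2)(u^2-v_0)\bigr]
+A_n\bigl[(\partial_\alpha c_2)u+(\partial_\alpha d_2)u^3\bigr]+hA_n[R].
\]
All three terms tend to zero in probability, uniformly: the first by
\eqref{lln2}, the second by \eqref{lln0} because $EZ=EZ^3=0$, and the third
by \eqref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Condition \ref{eff} gives $S_{jj}=W_j(\theta_0)=\mathcal I_j$ for $j=1,2$.
Insert this in \eqref{var2} and \eqref{clt2}.
\end{proof}

\end{document}
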